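\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkc}{\mathfrak c}
\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmr}{\mathrm r}
\newcommand{\rmK}{\mathrm K}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

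\title[Sally modules of Goto rings]{Sally modules of Goto rings are polynomial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Endo characterized Goto rings by a filtration of the Sally module of an extended canonical ideal $J=I+Q$, and deduced their Hilbert functions. We give a short proof of both results in full generality. By comparing coefficients three times, we show that the Sally module of a Goto ring is the module of polynomials with coefficients in $J^2/QJ$, shifted by one. Apart from basic properties of depth, the proof needs only Rees's theorem on regular sequences. We also show that the last term of Endo's filtration always has rank one.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}\label{sec1}

The purpose of this paper is to give an elementary proof of the structure theorem for Sally modules of Goto rings, due to N. Endo \cite{E}.

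Goto rings come from the search for classes of Cohen-Macaulay rings that are close to being Gorenstein. V. Barucci and R. Fr\"oberg \cite{BF} defined almost Gorenstein rings among analytically unramified local rings of dimension one. Their definition was carried over to all one-dimensional Cohen-Macaulay local rings by S. Goto, N. Matsuoka, and T. T. Phuong \cite{GMP}, and to higher dimension by Goto, R. Takahashi, and N. Taniguchi \cite{GTT}. Next came the $2$-almost Gorenstein rings of T. D. M. Chau, Goto, S. Kumashiro, and Matsuoka \cite{CGKM}. Endo's definition places these classes in a single sequence.

To recall it, let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ with a canonical ideal $I$, that is, a proper ideal isomorphic to the canonical module $\rmK_A$. Take a parameter ideal $Q=(a_1,\ldots,a_d)$ with $a_1\in I$ and put $J=I+Q$. If $Q$ is a reduction of $J$, then $J$ is called an {\it extended canonical ideal}. The {\it Sally module} of W. V. Vasconcelos \cite{V} is the graded module
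$$
\calS=\calS_Q(J)=J\cdot A[Jt]/J\cdot A[Qt]\cong\bigoplus_{j\ge1}J^{j+1}/Q^jJ
$$
over the Rees algebra $\calT=A[Qt]$. Its {\it rank} is its length at the prime ideal $\m\calT$. We put $\calB=\calT/\m\calT$.

\begin{defn}[{\cite[Definitions 3.1, 3.2]{E}}]\label{1.1}
The ring $A$ is {\it $n$-Goto with respect to $Q$} if $\calS=\calT\calS_1$ and $\rank\calS=n$. It is {\it $n$-Goto} if this holds for some $Q$ as above.
\end{defn}

The characterization announced in the abstract of \cite{E} is \cite[Theorem 10.8]{E}. It says that, for $n\ge1$, the ring $A$ is $n$-Goto with respect to $Q$ exactly when the $\m$-adic filtration of $\calS$ is finite and its factors are direct sums of copies of $\calB(-1)$, with $n$ copies in all. The Hilbert function of $J$ follows from it (\cite[Corollary 10.9]{E}). The almost Gorenstein and $2$-almost Gorenstein cases go back to \cite[Corollary 5.3]{GTT} and \cite[Theorem 1.4]{CGKM}.

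The only proof of the general theorem that we know is Endo's, which runs as follows. The Valabrega-Valla criterion \cite{VV} gives $\depth\gr_J(A)\ge d-1$. A theorem on Sally modules (see \cite[Proposition 2.2]{GNO}) then shows that $\calS$ is Cohen-Macaulay, and a formula for Cohen-Macaulay Sally modules gives $\rank\calS=\ell_A(J^2/QJ)$. Finally, the factors of the filtration are identified by localizing at $\m\calT$ and comparing numbers of generators. We replace all these steps by one statement: the multiplication map
$$
\theta:(J^2/QJ)[X_1,\ldots,X_d](-1)\longrightarrow\calS,\qquad X_i\mapsto a_it,
$$
is always injective. For a Goto ring it is therefore bijective, and the filtration of $\calS$ is obtained from that of the finite length module $J^2/QJ$ by adjoining variables. Injectivity is proved directly, with no induction on $d$, no associated primes, and no information on $\gr_J(A)$.

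The map $\theta$ belongs to the technique of M. Vaz Pinto \cite{VP}. The result closest to ours is that of K. Ozeki and M. E. Rossi \cite[Lemma 2.7]{OR}, who proved its injectivity for $\m$-primary ideals with $Q\cap J^2=QJ$; our first comparison of coefficients is the one in \cite[Lemma 2.4]{OR}. Their hypothesis, however, fails for every $n$-Goto ring with $n\ge1$ (Proposition \ref{4.1}). What we add is that the weaker inclusion
$$
Q\cap J^2\subseteq(a_1)+QJ
$$
is enough, and that it holds in the present setting. It comes from the regularity of $a_2,\ldots,a_d$ on $A/I$, which is also Endo's starting point. For arbitrary $\m$-primary ideals with $J^3=QJ^2$, when $d\ge2$ and $A/\m$ is infinite, Kumashiro \cite[Theorem 3.3]{K} showed that $\calS$ has some filtration with factors $\calB(-1)$ if and only if $\depth\gr_J(A)\ge d-1$. None of these results is used below.

The paper is arranged as follows. In Section \ref{sec2} we prove that $\theta$ is injective. In Section \ref{sec3} we deduce Endo's characterization (Theorem \ref{3.1}) and his formula for the Hilbert function (Corollary \ref{3.2}). Section \ref{sec4} is a supplement on which the proof does not depend. There we identify $J^2/QJ$ as a canonical module and sharpen the theorem slightly.

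Throughout, $k=A/\m$ is an arbitrary field. We write $\ell_A(-)$ for length, $\rmr(-)$ for the Cohen-Macaulay type, and $\rme_i(J)$ for the Hilbert coefficients of $J$. Maps of graded modules preserve degrees, and $N(-1)_j=N_{j-1}$. For a sequence $x_1,\ldots,x_r$ and $\alpha\in\mathbb Z_{\ge0}^r$ we put $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ and $|\alpha|=\alpha_1+\cdots+\alpha_r$.

\section{Preliminaries}\label{sec2}

The following notation is kept for the rest of the paper.

\begin{setup}\label{2.1}
Let $A$, $I$, $Q=(a_1,\ldots,a_d)$, $J$, $\calT$, $\calB$, and $\calS$ be as in Section \ref{sec1}. Thus $a_1\in I$, but we do not need to assume that $Q$ is a reduction of $J$. Put
$$
\q=(a_2,\ldots,a_d)\quad\text{and}\quad M=\calS_1=J^2/QJ.
$$
Then $J=I+\q$, and $M$ is an $A/Q$-module of finite length.
\end{setup}

The sequence $a_1,\ldots,a_d$ is regular on $A$. Moreover, $a_2,\ldots,a_d$ is regular on $A/I$. Indeed, $\depth_AI=d$ gives $\depth A/I\ge d-1$, while $\dim A/I\le d-1$ because $a_1\in I$. So $A/I$ is Cohen-Macaulay of dimension $d-1$, and $a_2,\ldots,a_d$ is a system of parameters for it.

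Our tool is the classical theorem of D. Rees.

\begin{fact}[{\cite[Theorem 1.1.8]{BH}}]\label{2.2}
Let $\fka$ be an ideal of a ring $R$ generated by a regular sequence $x_1,\ldots,x_r$. Then $\gr_\fka(R)$ is the polynomial ring over $R/\fka$ in the classes of $x_1,\ldots,x_r$. Hence, for each ideal $L\supseteq\fka$ and each $j\ge0$, the monomials of degree $j$ form a basis of the $R/L$-module $\fka^j/\fka^jL$. In other words, for $c_\alpha\in R$,
$$
\sum_{|\alpha|=j}c_\alpha x^\alpha\in\fka^jL\quad\Longrightarrow\quad c_\alpha\in L\ \text{ for all }\alpha.
$$
\end{fact}

In particular $\calT/Q\calT=(A/Q)[X_1,\ldots,X_d]$ and $\calB=k[X_1,\ldots,X_d]$, where $X_i$ is the class of $a_it$. So $\p=\m\calT$ is a prime ideal. The function $\rank N=\ell_{\calT_\p}(N_\p)$ is additive on short exact sequences, and $\rank\calB(-1)=1$. For an $A/Q$-module $N$, the graded $\calT$-module
$$
N[X]=N\otimes_A\calT=N\otimes_{A/Q}(A/Q)[X_1,\ldots,X_d]
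$$
consists of the polynomials in $X_1,\ldots,X_d$ with coefficients in $N$.

The next lemma is the key step.

\begin{lem}\label{2.3}
Let $j\ge0$ and let $c_\alpha\in J^2$ for $|\alpha|=j$. If $\sum_\alpha c_\alpha a^\alpha\in Q^{j+1}J$, then $c_\alpha\in QJ$ for all $\alpha$.
\end{lem}

\begin{proof}
The sum lies in $Q^j\cdot Q$, so $c_\alpha\in Q$ by Fact \ref{2.2}. Write
$$
c_\alpha=u_{\alpha1}a_1+u_{\alpha2}a_2+\cdots+u_{\alpha d}a_d\qquad(u_{\alpha i}\in A).
$$
It suffices to show that every $u_{\alpha i}$ lies in $J$.

Modulo $I$, the element $a_1$ vanishes and $J$ becomes $\q$. So $c_\alpha\in J^2$ gives $\sum_{i\ge2}u_{\alpha i}a_i\in\q\cdot\q$ in $A/I$. By Fact \ref{2.2} for the regular sequence $a_2,\ldots,a_d$ of $A/I$, we get $u_{\alpha i}\in I+\q=J$ for $i\ge2$. (For $d=1$ this step is empty.)

Therefore $c_\alpha\equiv u_{\alpha1}a_1$ modulo $QJ$, and the hypothesis becomes
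$$
\sum_{|\alpha|=j}u_{\alpha1}\cdot a_1a^\alpha\in Q^{j+1}J.
$$
The $a_1a^\alpha$ are distinct monomials of degree $j+1$, so Fact \ref{2.2} gives $u_{\alpha1}\in J$ as well.
\end{proof}

\begin{prop}\label{2.4}
The following assertions hold.
\begin{enumerate}
\item[$(1)$] Multiplication induces an isomorphism $M[X](-1)\cong\calT\calS_1$ of graded $\calT$-modules.
\item[$(2)$] If $\calS=\calT\calS_1$, then $\rank\calS=\ell_A(M)$, and for all $i\ge0$ we have
$$
\m^i\calS/\m^{i+1}\calS\cong\calB(-1)^{\oplus h_i},\quad\text{where }\ h_i=\dim_k\m^iM/\m^{i+1}M.
$$
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ The multiplication map $\theta:(\calS_1\otimes_A\calT)(-1)\to\calS$ has image $\calT\calS_1$. In degree $j+1$ it sends $\sum_{|\alpha|=j}\overline{c_\alpha}X^\alpha$, where $c_\alpha\in J^2$, to the class of $\sum_\alpha c_\alpha a^\alpha$ in $J^{j+2}/Q^{j+1}J$. It is injective by Lemma \ref{2.3}.

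$(2)$ By $(1)$ we may identify $\calS$ with $M[X](-1)$. Since $A$ acts on the coefficients, $\m^i\calS=(\m^iM)[X](-1)$. Hence $\m^i\calS=(0)$ for $i\gg0$, and
$$
\m^i\calS/\m^{i+1}\calS\cong(\m^iM/\m^{i+1}M)[X](-1)\cong\calB(-1)^{\oplus h_i}.
$$
Adding ranks gives $\rank\calS=\sum_ih_i=\ell_A(M)$.
\end{proof}

\begin{rem}\label{2.5}
We have $[\calT\calS_1]_j=Q^{j-1}J^2/Q^jJ$ for $j\ge1$, so $\calS=\calT\calS_1$ if and only if $J^3=QJ^2$. Proposition \ref{2.4} thus recovers the second form of Endo's definition: $A$ is $n$-Goto with respect to $Q$ if and only if $J^3=QJ^2$ and $\ell_A(J^2/QJ)=n$.
\end{rem}

\section{Sally modules and Hilbert functions of Goto rings}\label{sec3}

We can now prove Endo's theorem. The implication $(2)\Rightarrow(1)$ and the non-splitting are formal, and we argue for them as he does.

\begin{thm}[{cf. \cite[Theorem 10.8]{E}}]\label{3.1}
In Setup $\ref{2.1}$, the following conditions are equivalent for each integer $n\ge1$.
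\begin{enumerate}
\item[$(1)$] The ring $A$ is $n$-Goto with respect to $Q$.
\item[$(2)$] For some $0\le\ell<n$ and some positive integers $s_0,\ldots,s_\ell$ with sum $n$, one has an isomorphism $\m^\ell\calS\cong\calB(-1)^{\oplus s_0}$ and exact sequences
$$
0\to\m^{\ell-i+1}\calS\to\m^{\ell-i}\calS\to\calB(-1)^{\oplus s_i}\to0\qquad(1\le i\le\ell)
$$
of graded $\calT$-modules.
\end{enumerate}
Under these conditions none of the sequences in $(2)$ splits. In particular, for $\ell>0$ the first of them is a non-split exact sequence
$$
0\to\calB(-1)^{\oplus s_0}\to\m^{\ell-1}\calS\to\calB(-1)^{\oplus s_1}\to0.
$$
\end{thm}

\begin{proof}
$(2)\Rightarrow(1)$ Generation in degree one is preserved by extensions, and rank is additive. By induction on $i$, the module $\m^{\ell-i}\calS$ is generated in degree one and has rank $s_0+\cdots+s_i$. Take $i=\ell$.

$(1)\Rightarrow(2)$ By Proposition \ref{2.4}, $\calS\cong M[X](-1)$ and $\ell_A(M)=n\ge1$. Let $\ell$ be the largest integer with $\m^\ell M\ne(0)$, and put $s_i=h_{\ell-i}$ for $0\le i\le\ell$. These integers are positive by Nakayama's lemma and have sum $n$, so $\ell<n$. Since $\m^{\ell+1}\calS=(0)$, Proposition \ref{2.4} (2) gives the required isomorphism and exact sequences.

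Finally, $\m^\ell\calS\cong\calB(-1)^{\oplus s_0}$ is non-zero and is killed by $\m$. Hence $\m^i$ kills both ends of the $i$-th sequence but not its middle term, and the sequence cannot split.
\end{proof}

In the next statement $\binom{j+d-2}{d-2}$ is the number of monomials of degree $j$ in $d-1$ variables. For $d=1$ it is thus $1$ if $j=0$, and $0$ if $j\ge1$.

\begin{cor}[{cf. \cite[Corollary 10.9]{E}}]\label{3.2}
If $A$ is $n$-Goto with respect to $Q$, then for every $j\ge0$
\begin{multline*}
\ell_A(A/J^{j+1})=\rme_0(J)\binom{j+d}{d}-\bigl[\rme_0(J)-\ell_A(A/J)+n\bigr]\binom{j+d-1}{d-1}\\
+n\binom{j+d-2}{d-2}.
\end{multline*}
Consequently $\rme_2(J)=n$ when $d\ge2$, and $\rme_i(J)=0$ for $3\le i\le d$.
\end{cor}

\begin{proof}
Put $e=\ell_A(A/Q)$. The inclusions $Q^{j+1}\subseteq Q^jJ\subseteq J^{j+1}$ give
$$
\ell_A(A/J^{j+1})=\ell_A(A/Q^{j+1})-\ell_A(Q^jJ/Q^{j+1})-\ell_A(\calS_j).
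$$
By Fact \ref{2.2}, the first two lengths on the right are $e\binom{j+d}{d}$ and $[e-\ell_A(A/J)]\binom{j+d-1}{d-1}$. By Proposition \ref{2.4},
$$
\ell_A(\calS_j)=n\dim_k\calB_{j-1}=n\left[\binom{j+d-1}{d-1}-\binom{j+d-2}{d-2}\right],
$$
where the last equality counts the monomials of degree $j$ divisible by $X_1$. This proves the formula with $e$ in place of $\rme_0(J)$, and its leading term shows that $e=\rme_0(J)$.
\end{proof}

\begin{rem}\label{3.3}
The integers in Theorem \ref{3.1} (2) are unique: $\ell$ is the largest integer with $\m^\ell\calS\ne(0)$, and $s_i=\rank\m^{\ell-i}\calS-\rank\m^{\ell-i+1}\calS$. So $s_i=h_{\ell-i}$ in all cases. Moreover, $\m^{n-1}\calS\ne(0)$ if and only if $\ell=n-1$, that is, all $s_i$ equal $1$. This gives \cite[Corollary 10.11]{E}.
\end{rem}

\section{Matlis duality and Goto rings}\label{sec4}

So far the hypothesis $I\cong\rmK_A$ has been used only through $\depth_AI=d$. Using it fully, we can identify the module $M$ of coefficients. Put $\fkc=Q:_AJ$. For one-dimensional Goto rings, the numerical consequences of assertion $(1)$ below are contained in \cite[Proposition 2.3, Corollary 2.4]{CGKM}.

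\begin{prop}\label{4.1}
Suppose that $J^2\ne QJ$. Then the following assertions hold.
\begin{enumerate}
\item[$(1)$] $M$ is the canonical module of the Artinian ring $A/\fkc$.
\item[$(2)$] $Q\cap J^2\ne QJ$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $a_2,\ldots,a_d$ is regular on both $A$ and $A/I$, the Koszul complex gives $(I\cap\q)/\q I\cong\Tor_1^A(A/I,A/\q)=(0)$. As $QJ=QI+\q^2$, it follows that
$$
I\cap QJ=QI+(I\cap\q^2)=QI.
$$
Put $E=I/QI$. From $J^2=IJ+QJ$ we then obtain $M\cong IJ/QI=JE$. The module $E$ is the canonical module of $A/Q$ (\cite[Theorem 3.3.5]{BH}), that is, the injective hull of $k$ over $A/Q$.

$(1)$ Since $E$ is faithful over $A/Q$, the annihilator of $JE$ is $\fkc$. By Matlis duality, every submodule of $E$ is the annihilator in $E$ of its own annihilator. Hence $JE=(0):_E\fkc\cong\Hom_{A/Q}(A/\fkc,E)\cong\rmK_{A/\fkc}$.

$(2)$ The class of $a_1$ in $E$ is non-zero, because $a_1\notin\m Q$. Any two non-zero submodules of $E$ intersect non-trivially, so there is an $x\in IJ\cap[(a_1)+QI]$ with $x\notin QI$. Then $x\in Q\cap J^2$, and $x\notin QJ$ because $I\cap QJ=QI$.
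\end{proof}

\begin{cor}\label{4.2}
Under the equivalent conditions of Theorem $\ref{3.1}$, we have
$$
\calS\cong\rmK_{A/\fkc}[X](-1),\qquad n=\ell_A(A/\fkc),\qquad s_0=1,\qquad s_\ell=\rmr(A/\fkc).
$$
In particular, $\ell>0$ whenever $n\ge2$.
\end{cor}

\begin{proof}
Here $M\ne(0)$, so Propositions \ref{2.4} and \ref{4.1} give the isomorphism. The module $M\cong\rmK_{A/\fkc}$ has length $\ell_A(A/\fkc)$, is minimally generated by $\rmr(A/\fkc)$ elements, and has a one-dimensional socle. This socle contains $\m^\ell M\ne(0)$. Now apply Remark \ref{3.3}.
\end{proof}

The remaining integers $s_i$ may be larger than one.

\begin{ex}\label{4.3}
Consider the ring $A=k[[u^7,u^{10},u^{22}]]\subseteq k[[u]]$ of \cite[Example 7.2]{E}, with canonical ideal $I=J=(u^{14},u^{22})$ and $Q=(u^{14})$. We have $J^3=QJ^2$ because $u^{24}\in A$. The ring $A/\fkc$ has the basis $1,u^7,u^{10},u^{17}$ and is isomorphic to the Gorenstein ring $k[Y,Z]/(Y^2,Z^2)$. Thus $A$ is $4$-Goto, $\calS\cong(A/\fkc)[X_1](-1)$, and $(s_0,s_1,s_2)=(1,2,1)$.
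\end{ex}

\begin{thebibliography}{99}

\bibitem{BF} V. Barucci and R. Fr\"oberg, {\it One-dimensional almost Gorenstein rings}, J. Algebra {\bf 188} (1997), 418--442.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CGKM} T. D. M. Chau, S. Goto, S. Kumashiro, and N. Matsuoka, {\it Sally modules of canonical ideals in dimension one and $2$-AGL rings}, J. Algebra {\bf 521} (2019), 299--330.

\bibitem{E} N. Endo, {\it Goto rings}, arXiv:2312.14379.

\bibitem{GMP} S. Goto, N. Matsuoka, and T. T. Phuong, {\it Almost Gorenstein rings}, J. Algebra {\bf 379} (2013), 355--381.

\bibitem{GNO} S. Goto, K. Nishida, and K. Ozeki, {\it The structure of Sally modules of rank one}, Math. Res. Lett. {\bf 15} (2008), 881--892.

\bibitem{GTT} S. Goto, R. Takahashi, and N. Taniguchi, {\it Almost Gorenstein rings -- towards a theory of higher dimension}, J. Pure Appl. Algebra {\bf 219} (2015), 2666--2712.

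\bibitem{K} S. Kumashiro, {\it Graded filtrations and ideals of reduction number two}, arXiv:2105.07185.

\bibitem{OR} K. Ozeki and M. E. Rossi, {\it The structure of the Sally module of integrally closed ideals}, Nagoya Math. J. {\bf 227} (2017), 49--76; arXiv:1510.08292.

\bibitem{VV} P. Valabrega and G. Valla, {\it Form rings and regular sequences}, Nagoya Math. J. {\bf 72} (1978), 93--101.

\bibitem{V} W. V. Vasconcelos, {\it Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. {\bf 159} (1994), 401--422.

\bibitem{VP} M. Vaz Pinto, {\it Hilbert functions and Sally modules}, J. Algebra {\bf 192} (1997), 504--523.

\end{thebibliography}

\end{document}
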